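# Geometric anisotropy of Anderson localization in an ensemble of resonant point scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact results for a scalar wave scattered by resonant point scatterers placed at random in an anisotropic background. For any anisotropy tensor of unit determinant, any density and any frequency above resonance, the localization length is that of the isotropic medium, stretched along the principal axes of the tensor. Mobility edges and critical exponents are therefore exactly independent of anisotropy. Within a band of localized states, the distribution of shapes of long-lived quasimodes converges as the sample grows. In this limit the median aspect ratio is exactly geometric, whereas the mean anisotropy parameter is strictly below its geometric value and obeys an explicit lower bound.

## 1. Introduction

Strong disorder can halt the propagation of a wave and confine its modes to finite regions of space [1]. In three dimensions, localized and extended modes are separated by mobility edges, where the localization length diverges with a critical exponent. A convenient model of this transition is an ensemble of resonant point scatterers, whose quasimodes are the eigenvectors of a non-Hermitian random Green's matrix [2]. For scalar waves, finite-size scaling reveals a band of localized states slightly above the scatterer resonance, provided that the density is high enough [3, 4].

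The influence of anisotropy has been examined by approximate theories [5–7] and by simulations [8, 9]. The closest work to ours is that of Goïcoechea, Page and Skipetrov [10], who diagonalized the Green's matrix for one density and one moderate uniaxial anisotropy. They detected no change in the mobility edges or in the critical exponent. They also found the localized modes to be less anisotropic than geometry suggests, by an amount that decreases slowly with sample size. They left open what happens for stronger, biaxial or non-diagonal anisotropy, and whether the geometric value is reached in an infinite sample. Rigorous results for related models, such as lattice point interactions with random strengths [11], Poisson potentials [12] and open one-dimensional samples [13], do not address these questions.

In the present work we answer them analytically. A well-known change of coordinates, also discussed in Ref. [10], makes the background isotropic and turns a spherical sample into an ellipsoid. The difficulty is to show that the shape of the sample is irrelevant, although the matrix is non-Hermitian and couples all scatterers with a strength decaying only as $1/r$. We prove this first for the transmitted intensity, without assuming localization, and then for individual quasimodes in a localized band. The limiting mode shapes are stretched copies of an isotropic ensemble. Individual members of this ensemble need not be spherical, and we show that their fluctuations keep the mean anisotropy below the geometric value even in an infinite medium. We do not prove that a localized band exists; for this we rely on the numerical evidence [3, 4, 10].

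## 2. Random Green's matrix model

We measure lengths in units of the inverse wave number $1/k_0$. The scatterer positions $\mathbf r_m$ form a Poisson process $X$ of density $\rho$. A sample consists of the points of $X$ in a given region, so their number $N$ fluctuates instead of being fixed as in Ref. [10]. The Green's matrix is

$$G_{mn}=i\delta_{mn}+(1-\delta_{mn})\,g\big(\mathbf A^{-1/2}(\mathbf r_m-\mathbf r_n)\big),\qquad g(\mathbf r)=\frac{e^{i|\mathbf r|}}{|\mathbf r|},\tag{1}$$

where $\mathbf A$ is any symmetric positive definite tensor with $\det\mathbf A=1$. The matrix $\mathbf G$ is symmetric, and $\operatorname{Im}\mathbf G$ is positive semidefinite. An eigenvalue $\Lambda_\alpha$ gives a frequency $\omega_0-(\Gamma_0/2)\operatorname{Re}\Lambda_\alpha$ and a decay rate $\Gamma_0\operatorname{Im}\Lambda_\alpha$, with $\omega_0$ and $\Gamma_0$ the frequency and width of the scatterer resonance. We label a real frequency by $\lambda=-2(\omega-\omega_0)/\Gamma_0$ and consider $\lambda<0$, which includes the whole band found numerically.

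The substitution $\mathbf r\to\mathbf A^{-1/2}\mathbf r$ maps $X$ to a Poisson process of the same density. Reference [10] argued that it transfers the anisotropy to the scatterers. This is true for scatterers of finite size, but Eq. (1) contains no information about their shape and becomes exactly the isotropic matrix. From now on we use the new coordinates. A sphere of radius $R$ becomes the ellipsoid $\Omega_R=\{|\mathbf A^{1/2}\mathbf r|<R\}$.

Below, $B(\mathbf z,r)$ is a ball, $S_r$ is the shell $r-1<|\mathbf x|<r$, and $\|\cdot\|$ is the $\ell^2$, $L^2$ or operator norm. Constants $C$ do not depend on sample sizes. We write $O(\ell^{-\infty})$ for decay faster than any power.

We say that a field $u$ with amplitudes $\psi_m$ has the source $(f,\mathbf d)$ if

$$(\nabla^2+1)u=-4\pi\Big[f+\sum_m\psi_m\delta(\mathbf r-\mathbf r_m)\Big],\qquad u=\frac{\psi_m}{|\mathbf r-\mathbf r_m|}+\lambda\psi_m+d_m+o(1)\ \text{ as }\mathbf r\to\mathbf r_m .\tag{2}$$

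For a finite sample, the outgoing solution is $u=g*f+\sum_m\psi_m g(\cdot-\mathbf r_m)$ with $[(\mathbf G-\lambda)\boldsymbol\psi]_m=d_m-(g*f)(\mathbf r_m)$. In terms of $\mathbf T=(\mathbf G-\lambda)^{-1}$,

$$u=\mathcal Gf+\sum_m(\mathbf T\mathbf d)_m\,g(\cdot-\mathbf r_m),\qquad \mathcal G(\mathbf x,\mathbf y)=g(\mathbf x-\mathbf y)-\sum_{m,n}g(\mathbf x-\mathbf r_m)T_{mn}\,g(\mathbf r_n-\mathbf y).\tag{3}$$

Two elementary properties of Eq. (2) replace the short range that $\mathbf G$ lacks.

*Cutting a field.* Let $f=0$ in $S_r$ and let $S_r$ contain $n$ scatterers. Then $S_r$ contains an empty shell of thickness $1/(n+1)$. Let $\chi$ be a smooth radial function that drops from 1 to 0 in the middle third of this shell. The field $\chi u$ has amplitudes $\chi\boldsymbol\psi$ and source $(\chi f+f_\chi,\chi\mathbf d)$, where $4\pi f_\chi=-2\nabla\chi\cdot\nabla u-u\nabla^2\chi$. The interior gradient estimate for the Helmholtz equation gives

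$$\|f_\chi\|\le C(n+1)^2\|u\|_{L^2(S_r)}.\tag{4}$$

Having compact support, $\chi u$ is the outgoing solution for *any* finite sample with the same scatterers in $B(0,r)$. Likewise, if $u$ is outgoing, $(1-\chi)u$ is the outgoing solution for any finite sample with the same scatterers outside $B(0,r-1)$.

*Bounding an amplitude.* Suppose that $B(\mathbf r_m,t)$ contains no other scatterer and that $f=0$ there. The mean of $u$ over a concentric sphere of radius $t'<t$ is $[\psi_m\cos t'+(\lambda\psi_m+d_m)\sin t']/t'$. For small $t$ this implies

$$|\psi_m|\le Ct^{-1/2}\|u\|_{L^2(B(\mathbf r_m,t))}+C|d_m|.\tag{5}$$

## 3. Localization transitions

We first show that a given frequency is rarely close to a resonance. For a convex sample inside a ball of radius $L\ge1$, uniformly for $\lambda$ in compact subsets of $(-\infty,0)$,

$$\langle\|\mathbf T\|^{3/4}\rangle\le CL^9.\tag{6}$$

The proof combines fractional moments [14] with an average over a global rescaling, in the spirit of Ref. [15]. Fix $N$ and dilate the configuration by a factor $\kappa\in[1,1+1/N]$ about a point of the sample. The dilated region contains the original one. Hence the average of a nonnegative function of the positions is at most $\kappa^{3N}\le e^3$ times its average after dilation.

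Dilation replaces $\mathbf T$ by $\kappa\mathbf F(\kappa)^{-1}$, where $F_{mm}=(i-\lambda)\kappa$ and $F_{mn}=e^{i\kappa r_{mn}}/r_{mn}$, with $r_{mn}=|\mathbf r_m-\mathbf r_n|$. For complex $\kappa$ in the first quadrant,

$$\operatorname{Im}F_{mn}=|\lambda|\operatorname{Im}\kappa\;\delta_{mn}+\frac1{2\pi^2}\int d^3q\;e^{i\mathbf q\cdot(\mathbf r_m-\mathbf r_n)}\operatorname{Im}\frac1{q^2-\kappa^2},$$

so that $\operatorname{Im}\mathbf F\ge|\lambda|\operatorname{Im}\kappa$ as a matrix. For a real vector $\mathbf v$, the function $H=-\mathbf v^T\mathbf F^{-1}\mathbf v$ thus satisfies $\operatorname{Im}H\ge0$ and $|H(1+i)|\le\|\mathbf v\|^2/|\lambda|$.

Now $\operatorname{Re}(-iH)^{3/4}\ge\cos(3\pi/8)|H|^{3/4}$ is a positive harmonic function of $\kappa^2$ in the upper half-plane. The Poisson integral of its boundary values cannot exceed its value at $\kappa^2=2i$. Therefore $\int_1^2|H|^{3/4}d\kappa\le C\|\mathbf v\|^{3/2}$. Taking for $\mathbf v$ the sum and the difference of two basis vectors, and averaging over $\kappa\in[1,1+1/N]$, we get $\langle|T_{mn}|^{3/4}\rangle\le CN$. Summing over $m,n$ and averaging over $N$ gives Eq. (6).

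To detect localization we use the intensity that reaches a distance $r$ from sources near the origin,

$$I(r)=\int_{|\mathbf x|<1}d^3x\int_{S_r}d^3y\;|\mathcal G(\mathbf x,\mathbf y)|^2 .\tag{7}$$

**Result 1.** *Let two convex samples be cut from the same $X$, contain $B(0,r+1)$ with $r\ge3$, and lie in $B(0,L)$. For every density and every $\lambda<0$,*

$$\frac1Z\le\frac{I_1(r)}{I_2(r)}\le Z,\qquad \int_{|\mathbf x|<1}d^3x\int_{|\mathbf y|<L}d^3y\;|\mathcal G_1-\mathcal G_2|^2\le Z\,I_2(r).\tag{8}$$

*Here $\langle\ln Z\rangle\le C\ln L$, and for every $P$ there is a $K$ such that $\operatorname{Prob}(Z>L^K)\le CL^{-P}$.*

To prove this, let $n$ be the number of points of $X$ in $B(0,L)$. Let $Z$ stand for any fixed power of $CL(1+n)(1+\|\mathbf T_1\|+\|\mathbf T_2\|)$; its stated properties follow from Eq. (6). By Eq. (3), the integral of $|\mathcal G_j|^2$ over $B(0,L)\times B(0,L)$ is at most $Z$.

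For $\mathbf y\in S_{r+1}$, the field $\mathcal G_2(\cdot,\mathbf y)$ has no source in $B(0,r)$. Cutting it in $S_r$ shows that it equals $\mathcal G_2f_\chi$ in $B(0,1)$. The Cauchy–Schwarz inequality, Eq. (4) and integration over $\mathbf y$ give $I_2(r+1)\le ZI_2(r)$. The same argument applies to $\mathcal G_1(\cdot,\mathbf y)-\mathcal G_2(\cdot,\mathbf y)$, which has no source in $B(0,r)$ for any $\mathbf y$. This gives the second inequality in Eq. (8).

For $\mathbf y\in S_r$, we cut $\mathcal G_1(\cdot,\mathbf y)$ in $S_{r+1}$ and obtain $\mathcal G_1(\cdot,\mathbf y)=\mathcal G_2(\cdot,\mathbf y)+\mathcal G_2f_\chi$ in $B(0,1)$. Hence $I_1(r)\le2I_2(r)+ZI_2(r+1)\le ZI_2(r)$. Exchanging the samples completes the proof.

We now take $\Omega_R$ as the first sample and its largest inscribed ball as the second. The latter is an ordinary spherical sample of the isotropic model. With $r+1$ its radius, define the localization length by

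$$\frac1{\xi}=\liminf_{R\to\infty}\Big[-\frac{\langle\ln I(r)\rangle}{2r}\Big].\tag{9}$$

Since $\langle|\ln I_1-\ln I_2|\rangle\le C\ln R$, the two samples give the same $\xi$, finite or infinite. The same holds with an upper limit in Eq. (9). Thus **the function $\xi(\rho,\omega)$ does not depend on $\mathbf A$**. Neither do the mobility edges at which it diverges, nor the exponents of these divergences. The anisotropy may be arbitrarily strong, so at fixed $\mathbf A$ any crossover to lower dimensionality is a finite-size effect.

In the original coordinates the shells $S_r$ are ellipsoids, and the decay length in the direction $\mathbf n$ is

$$\xi(\mathbf n)=\xi\big/\sqrt{\mathbf n\cdot\mathbf A^{-1}\mathbf n}.\tag{10}$$

The second inequality in Eq. (8) controls the distribution of intensity within a shell. Up to an error set by the intensity at the largest inscribed shell, $\mathcal G_1$ equals $\mathcal G_2$, whose statistics are exactly invariant under rotations.

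## 4. Anisotropy of localized quasimodes

We call a compact interval $J\subset(-\infty,0)$ *localized* if the samples $B(0,\ell)$ obey

$$\int_Jd\lambda\;\operatorname{Prob}\big[I(\ell-1)>\ell^{-P}\big]=O(\ell^{-P})\quad\text{for every }P.\tag{11}$$

This is the usual signature of localization in multiscale analysis [16], and it is the only assumption of this section. By Result 1, replacing the balls by circumscribed ellipsoids of any fixed shape gives an equivalent condition.

For an integer $p\ge1$, we describe the shape of a normalized mode with center $\bar{\mathbf r}=\sum_m|\psi_m|^2\mathbf r_m$ by

$$\sigma(\mathbf v)=\Big\{\sum_m|\psi_m|^2\,[(\mathbf r_m-\bar{\mathbf r})\cdot\mathbf v]^{2p}\Big\}^{1/2p}.$$

Let $\mathbf e_\mu$ and $A_\mu$ be the principal axes and eigenvalues of $\mathbf A$. In the original coordinates the width along $\mathbf e_\mu$ is $\sigma_\mu=\sqrt{A_\mu}\,\sigma(\mathbf e_\mu)$. For two axes with $s=\sqrt{A_\mu/A_\nu}>1$, we put

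$$\mathcal A_p=2\,\frac{\sigma_\mu-\sigma_\nu}{\sigma_\mu+\sigma_\nu}.$$

The parameter of Ref. [10] is the mean of two such terms with equal $s$.

We call a quasimode *long-lived* if $\operatorname{Im}\Lambda_\alpha\le R^{-K}$, where $K$ is any fixed number above a threshold depending on $p$. Averages are taken over the long-lived quasimodes of all realizations, with a weight $w(\operatorname{Re}\Lambda_\alpha)$. Here $w\ge0$ is any nonzero continuous function supported in the interior of $J$.

**Result 2.** *Let $J$ be localized. As $R\to\infty$, the weighted mean number of long-lived quasimodes per unit volume has a positive limit, and the distribution of $\sigma$ converges to a rotation-invariant law. Both limits are independent of $\mathbf A$. The limiting distribution of $\ln(\sigma_\mu/\sigma_\nu)$ is symmetric about $\ln s$, and*

$$\frac{2(s^2-1)-\frac8\pi\,s\ln s}{s^2+1}\;\le\;\lim_{R\to\infty}\langle\mathcal A_p\rangle\;<\;2\,\frac{s-1}{s+1}.\tag{12}$$

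The right-hand side is the geometric value. For the medium of Ref. [10], $s=2^{3/4}$, and the limit lies between $0.3736$ and the geometric value $0.5085$, which it never attains.

We first deduce Eq. (12) from the properties of the limiting law. We then construct this law, prove convergence to it, and show that it contains non-spherical shapes.

### 4.1. Bounds on the mean anisotropy

A mode has at least two nonzero amplitudes, so $\sigma$ is a nonzero seminorm. Under a rotation-invariant law, $\sigma(\mathbf e_\mu)>0$ almost surely. The average of the bounded quantity $\mathcal A_p$ therefore converges together with the law.

Write $\sigma_\mu/\sigma_\nu=se^Y$, with $Y=\ln[\sigma(\mathbf e_\mu)/\sigma(\mathbf e_\nu)]$. A quarter turn exchanges the axes, so $Y$ and $-Y$ have the same distribution. Averaging over the sign gives the exact formula

$$\lim_{R\to\infty}\langle\mathcal A_p\rangle=\Big\langle\frac{2(s^2-1)}{s^2+1+2s\cosh Y}\Big\rangle .\tag{13}$$

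This is below the geometric value unless $Y=0$ almost surely. In that case $\sigma$ would agree on all pairs of orthogonal unit vectors. Any two directions have a common orthogonal one, so almost every mode would be *spherical*, meaning that $\sigma$ is constant on the unit sphere. Section 4.4 excludes this.

For the lower bound we claim that

$$\operatorname{Prob}(Y>\ln t)\le\frac2\pi\arctan\frac1t,\qquad t>1.\tag{14}$$

Fix the mode and the plane of the two axes. The direction $\mathbf e$ of one axis is then uniform on a circle of length $\pi$. Let $E$ be the set of directions with $\sigma(\mathbf e^\perp)>t\sigma(\mathbf e)$. Take $\mathbf e_1,\mathbf e_2\in E$ at an angle $\theta\in(0,\pi/2]$, labeled so that $\sigma(\mathbf e_2)\le\sigma(\mathbf e_1)$. Since $\pm\mathbf e_1^\perp=(\mathbf e_2-\mathbf e_1\cos\theta)/\sin\theta$, the triangle inequality gives

$$t\sigma(\mathbf e_1)<\sigma(\mathbf e_1^\perp)\le\sigma(\mathbf e_1)\cot(\theta/2).$$

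Hence $\theta<\theta_0=2\arctan(1/t)$. The set $E$ thus lies in an arc of length $2\theta_0$ and contains no two points at a distance $\theta_0$. Its measure is at most $\theta_0$, which proves Eq. (14).

Equality holds in Eq. (14) for a randomly oriented needle, for which $\tau=e^Y$ has the density $2/[\pi(1+\tau^2)]$. The expression averaged in Eq. (13) decreases with $|Y|$, so needles minimize its average. Their value is

$$2-\frac8\pi\int_0^\infty\frac{d\tau}{(1+\tau^2)(1+s\tau)}=2-\frac8\pi\,\frac{\pi/2+s\ln s}{1+s^2},$$

which is the left-hand side of Eq. (12). No better bound follows from rotation invariance alone.

### 4.2. Modes of the infinite medium

We adapt the two-box argument of Ref. [16], passing from fixed to variable frequency as in Ref. [17]. For a site $\mathbf z\in\mathbb Z^3$, let $|u|_{\mathbf z}$ be the $L^2$ norm of $u$ in $B(\mathbf z,1)$, and let $\|u\|_*=\sup_{\mathbf z}|u|_{\mathbf z}$. The *peak* of $u$ is the site where the supremum is attained, with ties broken lexicographically.

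Fix a large $P$, and let $\ell$ run over the powers of two above a large constant. A ball of radius $\ell$, regarded as a sample, is *resonant* at $\lambda$ if $\|\mathbf T\|>\ell^{100}$. Let $\mathcal E(\mathbf z,\ell)$ be the event that the following statements hold.

1. $B(\mathbf z,8\ell)$ contains at most $\ell^4$ scatterers, at mutual distances of at least $\ell^{-10}$.
2. For all $\lambda\in J$ and all sites with $|\mathbf y-\mathbf z|\le6\ell$, the ball $B(\mathbf y,\ell)$ is resonant or has $I(\ell-1)\le\ell^{-2P-20}$, with $I$ measured from its center.
3. At no $\lambda\in J$ is $B(\mathbf z,\ell)$ resonant together with a ball $B(\mathbf y,\ell)$ having $3\ell\le|\mathbf y-\mathbf z|\le6\ell$.

This event fails with probability at most $C\ell^{-20}$. For statement 1 this is elementary. Suppose that statement 1 holds and statement 2 fails at some $\lambda$. The resolvent identity and Eq. (3) then give $I(\ell-1)>\ell^{-2P-22}$ on a subinterval of $J$ of length $\ell^{-P-220}$. By Eq. (11) and Markov's inequality, this has probability $O(\ell^{-\infty})$.

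For statement 3, note that $1/\|\mathbf T\|$ is the smallest singular value of $\mathbf G-\lambda$ and is 1-Lipschitz in $\lambda$. Apply Eq. (6) on a grid of spacing $1/t$. For two independent convex samples of radii at most $L_1$ and $L_2$, we get

$$\operatorname{Prob}\big[\|\mathbf T_1\|>t\text{ and }\|\mathbf T_2\|>t\text{ at some }\lambda\in J\big]\le C(L_1L_2)^9\,t^{-1/2}.\tag{15}$$

It remains to put $t=\ell^{100}$ and sum over $\mathbf y$.

Let $\ell_{\mathbf z}$ be the smallest scale from which on all the events $\mathcal E(\mathbf z,\ell)$ hold. Then $\operatorname{Prob}(\ell_{\mathbf z}>\ell)\le C\ell^{-20}$. Suppose that $\ell\ge\ell_{\mathbf z}$, $|\mathbf y-\mathbf z|\le6\ell$, and $B(\mathbf y,\ell)$ is not resonant. If $u$ has the source $(0,\mathbf d)$ in this ball, cutting it at radius $\ell-1$ and using Eqs. (3) and (4) gives

$$|u|_{\mathbf y}\le\ell^{-P}\max_{|\mathbf y'-\mathbf y|\le\ell+1}|u|_{\mathbf y'}+\ell^{103}\|\mathbf d\|.\tag{16}$$

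A *mode* of the infinite medium is a nonzero source-free solution of Eq. (2), with $\lambda\in J$, such that $|u|_{\mathbf y}\to0$ at infinity. Its real and imaginary parts solve the same equation, so we take modes to be real. We say that $\lambda$ is *pinned* at $\mathbf z$ if $B(\mathbf z,\ell)$ is resonant for all $\ell\ge\ell_{\mathbf z}$.

By Eq. (16), the frequency of a mode is pinned at its peak $\mathbf z$. Statement 3 and Eq. (16) then give

$$|u|_{\mathbf y}\le C|\mathbf y-\mathbf z|^{-P/3}\|u\|_*\qquad\text{for }|\mathbf y-\mathbf z|\ge3\ell_{\mathbf z}.\tag{17}$$

(The exponent could be $P$ here; the weaker form is reused below.) Statement 1 and Eq. (5) turn this into $|\psi_m|\le C|\mathbf r_m-\mathbf z|^{5-P/3}\|u\|_*$ beyond the distance $4\ell_{\mathbf z}$. Since $P$ is arbitrary, modes decay faster than any power.

Cutting $u$ at radii tending to infinity shows that $u=\sum_m\psi_mg(\cdot-\mathbf r_m)$ and $\mathbf G\boldsymbol\psi=\lambda\boldsymbol\psi$. Modes at different $\lambda$ are therefore orthogonal, and there are countably many eigenvalues. For $\|\boldsymbol\psi\|=1$ we also have

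$$\|u\|_*\le C\sum_m|\psi_m|\le C\ell_{\mathbf z}^2+C\ell_{\mathbf z}^{\,9-P/3}\|u\|_*,$$

so that $\|u\|_*\le C\ell_{\mathbf z}^2$. Fixing $P$ large enough in terms of $p$, we arrive at

$$|\psi_m|\le|\mathbf r_m-\mathbf z|^{-p-10}\qquad\text{for }|\mathbf r_m-\mathbf z|\ge4\ell_{\mathbf z}.\tag{18}$$

*Almost surely, each eigenvalue has only one mode.* (See Ref. [18] for the lattice analogue.) Suppose that $\lambda$ has two independent modes, and let $\mathbf y$ be a scatterer on which the first has a nonzero amplitude. Some combination of the two has zero amplitude on $\mathbf y$, so $\lambda$ is an eigenvalue of $X\setminus\{\mathbf y\}$.

Let $v$ be any mode of $X\setminus\{\mathbf y\}$ at $\lambda$, and extend its amplitudes $\boldsymbol\phi$ by zero. The only entry of $(\mathbf G-\lambda)\boldsymbol\phi$ that can be nonzero is $v(\mathbf y)$. Pairing this vector with the first mode and using the symmetry of $\mathbf G$ gives $v(\mathbf y)=0$. Thus $\mathbf y$ lies in a countable union of zero sets of nonzero real-analytic functions. This set has zero volume and is determined by $X\setminus\{\mathbf y\}$.

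We now use the Mecke formula [19],

$$\Big\langle\sum_{\mathbf y\in X}F(\mathbf y,X\setminus\{\mathbf y\})\Big\rangle=\rho\int d^3y\,\langle F(\mathbf y,X)\rangle\qquad(F\ge0).$$

It shows that almost surely no such scatterer exists. The same proof applies to the complex eigenvalues of a finite sample.

By Bessel's inequality, at most $2n$ orthonormal vectors can each have half of their weight on a given set of $n$ scatterers. Equation (18) therefore allows at most $2\ell_{\mathbf z}^4$ modes with peak $\mathbf z$, and this bound has a finite second moment. The centers of the modes, marked by $\lambda$ and $\sigma$, form a point process of finite density. The process is stationary and isotropic because $X$ is and because each mode is unique. Its distribution of marks, weighted by $w$, is the limiting law in Result 2.

### 4.3. Quasimodes of a large sample

Let $L$ be the power of two with $L\le R^{1/2}<2L$. Call $\mathbf z$ a *bulk* site if $B(\mathbf z,8L)\subset\Omega_R$. For each bulk site, form an auxiliary sample by replacing the scatterers in $B(\mathbf z,L)$ with an independent Poisson set, and denote its resolvent by $\mathbf T'$. With probability tending to one, the following statements hold.

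- $\ell_{\mathbf z}\le L$ at all bulk sites.
- The sample and all auxiliary samples have at most $R^4$ scatterers, and those of the sample are at least $R^{-10}$ apart.
- For no bulk site and no $\lambda\in J$ is $B(\mathbf z,L)$ resonant while $\|\mathbf T'\|>L^{100}$.

The last statement follows from Eq. (15), since the ball and its auxiliary sample are independent. The other realizations contribute $o(R^3)$ to mean numbers of modes, and we discard them. In this subsection, pinning refers to scales $\ell\le L$.

*Confinement.* Take $K\ge P+100$. An *approximate mode* at $\lambda\in J$ is a unit vector with $\|(\mathbf G-\lambda)\boldsymbol\psi\|\le R^{3-K}$. A long-lived quasimode is one, at $\lambda=\operatorname{Re}\Lambda_\alpha$. The field $u=\sum_m\psi_mg(\cdot-\mathbf r_m)$ has the source $\big(0,(\mathbf G-\lambda)\boldsymbol\psi\big)$, and Eq. (5) gives $R^{-7}/C\le\|u\|_*\le CR^2$. The right-hand side of Eq. (16) is then at most $2\ell^{-P}\|u\|_*$ for $\ell\le L$.

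Suppose that a bulk ball $B(\mathbf z,L)$ is resonant at $\lambda$. Then $|u|_{\mathbf y}\le2L^{-P}\|u\|_*$ for $3L\le|\mathbf y-\mathbf z|\le6L$. Cut $u$ at the distance $4L$ from $\mathbf z$. The outer part $(1-\chi)u$ is an outgoing solution for the auxiliary sample, which has $\|\mathbf T'\|\le L^{100}$. By Eqs. (3) and (4), its amplitudes and local norms are at most $CR^{c}L^{-P}\|u\|_*\le R^{-P/3}\|u\|_*$, with $c$ independent of $P$. Thus every approximate mode at $\lambda$ is confined to $B(\mathbf z,4L)$ up to this error.

If $\lambda$ is pinned at $\mathbf z$, we may also use Eq. (16) at the smaller scales. This gives Eq. (17) throughout the sample. Hence **every approximate mode at a frequency pinned at a bulk site $\mathbf z$ obeys Eq. (18)**.

*Counting.* The long-lived quasimodes with $\operatorname{Re}\Lambda_\alpha\in J$ span an invariant subspace of $\mathbf G$. Choose an orthonormal basis of it in which $\mathbf G$ is triangular. The diagonal entries are the $\Lambda_\alpha$, and $\operatorname{Im}\mathbf G\ge0$ bounds each off-diagonal entry by $2R^{-K}$. The basis vectors are therefore orthonormal approximate modes, one at each $\operatorname{Re}\Lambda_\alpha$.

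If quasimode $\alpha$ peaks at a bulk site $\mathbf z$, Eq. (16) pins $\operatorname{Re}\Lambda_\alpha$ there. The corresponding basis vector obeys Eq. (18), so there are at most $2\ell_{\mathbf z}^4$ such quasimodes.

If its peak is not a bulk site, there are two cases. When no bulk ball of radius $L$ is resonant, Eqs. (16) and (5) make the basis vector negligible in the bulk. When one is resonant, it lies within $O(L)$ of the peak and confines the basis vector. In both cases the basis vector has half of its weight within $O(L)$ of the surface. The mean number of such quasimodes is thus $O(R^{5/2})$.

*Matching.* Call a long-lived quasimode and a mode *partners* if their eigenvalues, their normalized vectors (up to a phase) and their central moments of order $2p$ differ by less than $\varepsilon<1/4$. Partners are unique, because modes are real and orthonormal and distinct quasimodes satisfy $\boldsymbol\psi_\alpha^T\boldsymbol\psi_\beta=0$.

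Consider all long-lived quasimodes and modes with a given bulk peak $\mathbf z$ and with frequencies in the support of $w$. We claim that all of them have partners with a probability that tends to one, uniformly in $\mathbf z$.

By stationarity we may put $\mathbf z=0$ and consider any sequence of translated samples for which 0 is a bulk site. After passing to a subsequence, the three statements above almost surely hold for all large $R$. By Eq. (18), any sequence of approximate modes at frequencies pinned at 0 has a subsequence converging in $\ell^1$, together with its moments up to order $2p$. The limit is a normalized mode. This provides partners for the quasimodes.

Conversely, let $\boldsymbol\phi$ be one of the finitely many modes with peak 0. Its restriction to the sample satisfies $\|(\mathbf G-\lambda)\boldsymbol\phi\|=O(R^{-\infty})$. Davies and Simon [20, Theorem 6.3] proved that

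$$\operatorname{dist}(\lambda,\operatorname{spec}\mathbf G)\,\|(\mathbf G-\lambda)^{-1}\|\le4N/\pi$$

for any $N\times N$ matrix and any $\lambda$ outside its spectrum and the interior of its numerical range. This applies to real $\lambda$ because $\operatorname{Im}\mathbf G\ge0$. Hence some $\Lambda_\alpha$ lies within $O(R^{-\infty})$ of $\lambda$.

The corresponding quasimode is long-lived. It is also an approximate mode at $\lambda$, which is pinned at 0. Its limit points are therefore normalized modes at $\lambda$, and by uniqueness they equal $\boldsymbol\phi$ up to a phase. This proves the claim.

The Cauchy–Schwarz inequality and the bound $2\ell_{\mathbf z}^4$ now show that, on average, only $o(R^3)$ modes and quasimodes with bulk peaks lack a partner. By Eq. (18), a further $O(R^{5/2})$ modes on average either have a partner but no bulk peak, or have only one of the two properties "peak in the bulk" and "center in $\Omega_R$".

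Let $\Phi$ be any bounded, uniformly continuous function of the central moments. Letting $R\to\infty$ and then $\varepsilon\to0$, we find that the mean sum of $w\Phi$ over long-lived quasimodes differs by $o(R^3)$ from the mean sum over modes centered in $\Omega_R$. By stationarity, the latter is $|\Omega_R|$ times a constant independent of $\mathbf A$. This proves the convergence stated in Result 2.

### 4.4. Non-spherical modes

It remains to show that every subinterval of $J$ contains non-spherical modes with positive probability. This also proves that the limiting density is positive. We construct such modes by adding four scatterers to $X$.

*Response of the infinite medium.* Fix $\lambda\in J$. By Eq. (6) and the Borel–Cantelli lemma, almost surely no ball $B(\mathbf y,\ell)$ with $|\mathbf y|\le6\ell$ is resonant when $\ell$ is large. Let $u_\ell$ be the outgoing solution for the sample $B(0,8\ell)$ and a source of bounded support. It grows at most as a fixed power of $\ell$.

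By Eq. (16), $u_\ell$ is $O(\ell^{-\infty})$ for $3\ell\le|\mathbf y|\le6\ell$, and $u_{2\ell}-u_\ell$ is $O(\ell^{-\infty})$ for $|\mathbf y|\le6\ell$. Hence $u_\ell$ converges to a rapidly decaying solution. This solution is unique, again by Eq. (16), and so it is real for a real source. By Eq. (5), its amplitudes are bounded linear functions of the source in every polynomially weighted norm.

To treat a point source at $\mathbf y\notin X$, subtract from the field a smoothly truncated $\cos|\mathbf x-\mathbf y|/|\mathbf x-\mathbf y|$. The remainder has a source of the type just considered. We obtain a real response $U_{\mathbf y}$ whose amplitudes $\boldsymbol\psi(\mathbf y)$ are smooth in $\mathbf y$. Near a scatterer $\mathbf r_m$,

$$\boldsymbol\psi(\mathbf y)=\mathbf b\,\frac{\cos t}{t}+\text{a smooth function of }\mathbf y,\qquad t=|\mathbf y-\mathbf r_m|.$$

Here $\mathbf b$ is the response to the source $d_m=-1$. It is nonzero, since otherwise the corresponding field would vanish and violate Eq. (2).

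At the two points $\mathbf y=\mathbf r_m\pm t\mathbf n$, the vectors $\boldsymbol\psi$ have norms of order $1/t$ and differ by $O(t)$. Their centers differ by $O(t^2)$, so they cannot both coincide with $\mathbf y$. Consequently

$$\mathbf D=\sum_n\psi_n(\mathbf y)^2(\mathbf r_n-\mathbf y)\ne0$$

on an open set of points $\mathbf y$. Fix one of them.

Consider the intensity distribution with weights $\psi_n(\mathbf y)^2$ at $\mathbf r_n$ and an additional weight $c>0$ at $\mathbf y$. Its center is $\mathbf y+\mathbf D/W$, where $W=c+\|\boldsymbol\psi(\mathbf y)\|^2$. By the binomial formula, its unnormalized central moment of order $2p$ along $\mathbf n$ is a polynomial in $1/W$ with the leading term

$$(1-2p)\,(\mathbf D\cdot\mathbf n)^{2p}\,W^{1-2p}.$$

Comparing $\mathbf n\parallel\mathbf D$ with $\mathbf n\perp\mathbf D$, we see that the distribution is spherical for at most finitely many $c$.

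*A resonant cluster.* Add four scatterers $\mathbf y_j$ at $\mathbf y+\epsilon(\pm\frac12,0,0)$ and $\mathbf y+\epsilon(0,\pm\frac a2,h)$, with $2\le a\le3$. The field $\sum_jq_jU_{\mathbf y_j}$ is a mode of the enlarged system if it satisfies Eq. (2) at the four new points. This condition reads $\mathbf M\mathbf q=0$. The real matrix $\mathbf M$ is continuous in the positions and equals $\mathbf M_0/\epsilon+O(1)$, where $\mathbf M_0$ has zero diagonal and the inverse scaled distances off the diagonal.

The eigenvalues of $\mathbf M_0$ are $-1$, $-1/a$ and those of

$$\begin{pmatrix}1&2/\beta\\2/\beta&1/a\end{pmatrix},\qquad \beta^2=h^2+\frac{1+a^2}4 .$$

As $h>0$ varies, $\det\mathbf M_0$ changes sign at $\beta^2=4a$. There the kernel is spanned by $\mathbf q=(1,1,-\sqrt a,-\sqrt a)$. For small $\epsilon$, $\det\mathbf M$ therefore vanishes at a nearby $h$, with a null vector close to $\mathbf q$. This remains true when the other eleven scaled coordinates of the cluster vary in a small neighborhood.

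As $\epsilon$ and this neighborhood shrink, the intensity distribution of the mode tends, with its moments, to the one considered above, with

$$c=\frac{\sum_jq_j^2}{(\sum_jq_j)^2}=\frac{1+a}{2(\sqrt a-1)^2}.$$

This is not constant in $a$, so we can choose $a$ to make the mode non-spherical.

*Positive probability.* The point $\mathbf y$, the numbers $a$ and $\epsilon$, and the neighborhood can be chosen from countable sets. For almost every $X$, a single choice therefore works for a set of $\lambda$ of positive measure in the given subinterval.

Fix the eleven coordinates. For each such $\lambda$, let $h(\lambda)$ be a root and $\boldsymbol\phi_\lambda$ the normalized mode. Split the set of $\lambda$ into countably many parts, on each of which the $\ell^1$ norms are bounded and $\boldsymbol\phi_\lambda\cdot\boldsymbol\phi_{\lambda'}\ge1/2$. The elements of $\mathbf G$ have bounded derivatives in $h$. Within each part, the identity

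$$(\lambda-\lambda')\,\boldsymbol\phi_{\lambda'}\cdot\boldsymbol\phi_\lambda=\boldsymbol\phi_{\lambda'}\cdot\big(\mathbf G_{h(\lambda)}-\mathbf G_{h(\lambda')}\big)\boldsymbol\phi_\lambda$$

thus gives $|\lambda-\lambda'|\le C|h(\lambda)-h(\lambda')|$. Lipschitz maps preserve null sets, so the values $h(\lambda)$ cannot form a null set.

By Fubini's theorem, the positions of four added scatterers that produce a non-spherical mode have positive measure in $\mathbb R^{12}$. The Mecke formula, applied four times, shows that $X$ itself has such a mode with positive probability. This completes the proof of Result 2.

## 5. Relation to transport properties

Self-consistent calculations [7] and ultrasonic experiments [21] indicate that transport in an anisotropic medium becomes more isotropic near a mobility edge. Reference [10] asked whether Eq. (1) can describe this effect. Result 1 already excludes it for stationary decay in the localized regime, because the ratios of the decay lengths (10) do not depend on frequency.

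A time-dependent statement follows from symmetry. Take a sample that is a ball in the new coordinates, and an initial excitation that depends only on the distance from its center. The amplitudes evolve as $\boldsymbol\psi(t)=\exp(i\Gamma_0t\mathbf G/2)\boldsymbol\psi(0)$, up to a common phase, and their statistics are invariant under rotations. In the original coordinates, with $\mathbf r_m$ measured from the center,

$$\Big\langle\sum_m|\psi_m(t)|^2\,\mathbf r_m\otimes\mathbf r_m\Big\rangle=\eta^2(t)\,\mathbf A ,$$

where $\eta(t)$ is a scalar. This holds at all times and densities, and also after filtering the excitation in frequency. It agrees with the earlier conclusion that interference does not renormalize the transport anisotropy [5]. The effect seen in Refs. [7, 21] thus calls for an ingredient that a change of coordinates cannot remove, such as anisotropic correlations of the disorder.

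## 6. Conclusions

For uncorrelated point scatterers, the anisotropy of the background acts on localization only through a linear stretch. Above the scatterer resonance, the localization length (9), the mobility edges and the critical exponents are the same for all anisotropy tensors of unit determinant. In a localized band, the long-lived quasimodes of a large open sample converge to the stretched modes of the infinite isotropic medium. Their median aspect ratio is geometric. Their mean anisotropy parameter is strictly smaller, because it is a nonlinear average over fluctuating shapes, as expressed by Eq. (13). The deficit observed in Ref. [10] therefore cannot vanish with increasing sample size for these quasimodes.

These results have definite limits. We locate the transition through the decay of intensity, and we have not proved that this criterion coincides with the crossing of Thouless-conductance percentiles used numerically. Result 2 assumes Eq. (11), excludes short-lived quasimodes, and gives no rate of convergence. Finally, we bound the limit of $\langle\mathcal A_p\rangle$ without computing it. Equation (13) reduces that computation, for all anisotropies at once, to the distribution of a single variable $Y$ in the isotropic medium.
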